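\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\newcommand{\hpi}{\frac{\pi}{2}}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\sphi}{\underline{\phi}}
\newcommand{\sA}{\underline{A}}
\newcommand{\slam}{\underline{\lambda}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
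\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title[Tan-concavity via the addition formula]{Tan-concavity via the addition formula and a short proof of convergence of the tangent Lagrangian phase flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 35K55}
\keywords{deformed Hermitian Yang-Mills metric, Lagrangian phase, $J$-flow}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Takahashi on the Lagrangian phase operator: its tan-concavity, and the long time existence and convergence of the tangent Lagrangian phase flow. The first follows from the addition formula for the cotangent, without computing any derivative. The same formula shows that the operator is also concave in the inverse of an associated K\"ahler metric. The flow can therefore be treated by the Aubin-Yau Laplacian estimate, and no gradient estimate, blow-up argument or Alexandrov-Bakelman-Pucci estimate is needed.
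\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(X,\alpha)$ is a compact connected K\"ahler manifold of dimension $n$, and $\widehat\chi$ is a closed real $(1,1)$-form. A function $\phi\in C^\infty(X;\R)$ determines the form $\chi_\phi:=\widehat\chi+\dd\phi$ and the Hermitian endomorphism $A[\phi]:=\alpha^{-1}\chi_\phi$ of $T^{1,0}X$. The Lagrangian phase of a Hermitian matrix $A$ with eigenvalues $\lambda=\lambda[A]$ is
\[
\Theta(A):=\theta(\lambda):=\sum_{j=1}^n\arctan\lambda_j .
\]
Suppose that $Z:=\int_X(\alpha+\ii\,\widehat\chi)^n$ is non-zero, and let $\hT$ be an angle with $e^{-\ii\hT}Z>0$. A solution of $\Theta(A[\phi])=\hT$ is called a deformed Hermitian Yang-Mills (dHYM) metric. The analysis of this equation on K\"ahler manifolds was begun by Jacob-Yau \cite{JY17}.

The function $\theta$ is not concave. Yuan \cite{Yua06} found that its superlevel sets $\{\theta\geq\sigma\}$ are nevertheless convex for $\sigma\geq(n-2)\hpi$. Takahashi considered
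\[
f(\lambda):=\tan(\theta(\lambda)-\hT)\quad\text{on}\quad
\cS:=\Big\{\lambda\in\R^n \Bigm| |\theta(\lambda)-\hT|<\hpi\Big\}
\]
and proved the following.

\begin{thm}[\cite{Tak20}, Theorem 1.1]\label{tanconc}
If $\hT\in((n-1)\hpi,n\hpi)$, then $\cS$ is convex and $f$ is concave on $\cS$.
\end{thm}

The proof in \cite{Tak20} determines the signs of the principal minors of the Hessian, in two cases. G.~Chen \cite[Lemma 5.6]{Che21} later proved the concavity of $\cot\sum_j\arccot\lambda_j$, which implies Theorem \ref{tanconc} on freezing one variable. Fu-Yau-Zhang \cite[Section 2.2]{FYZ24} gave an elementary proof of Chen's lemma, again through minors. In Section \ref{sec:conc} we obtain Chen's lemma, together with the convexity of its domain, in a few lines from the identity
\begin{equation}\label{add}
\cot(s+t)=\cot t-\frac{1+\cot^2t}{\cot s+\cot t}.
\end{equation}

Write $F(A):=f(\lambda[A])$ on $\cU:=\{A\mid\lambda[A]\in\cS\}$. The almost calibrated potentials form the set $\cH:=\{\phi\mid A[\phi]\in\cU\text{ on }X\}$, and the \emph{tangent Lagrangian phase flow} (TLPF) on $\cH$ is
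\begin{equation}\label{TLPF}
\dot\phi_t=F(A[\phi_t]).
\end{equation}
Collins-Jacob-Yau \cite{CJY20} solved the dHYM equation by the continuity method, given a supercritical $C$-subsolution (see Definition \ref{dfsub}). The second main theorem of \cite{Tak20} is a parabolic counterpart of their result.

\begin{thm}[\cite{Tak20}, Theorem 1.4]\label{flow}
Let $\hT\in((n-1)\hpi,n\hpi)$ and $\phi_0\in\cH$.
\begin{enumerate}
\item The TLPF with initial value $\phi_0$ has a solution $\phi_t\in\cH$ for all $t\geq0$.
\item If a $C$-subsolution exists, then $\phi_t$ converges in $C^\infty$ to a dHYM metric $\phi_\infty\in\cH$.
\end{enumerate}
\end{thm}

Takahashi's proof follows Sz\'ekelyhidi \cite{Sze18} and Phong-T\^o \cite{PT17}. It needs a parabolic Alexandrov-Bakelman-Pucci estimate, a bound for the largest eigenvalue in terms of the gradient, a blow-up argument with a Liouville theorem, and a differential Harnack inequality. The treatment of a related flow in \cite{FYZ24} also goes through separate $C^0$, gradient and second order estimates. Guo-Song \cite{GS26} recently proved a gradient estimate without blow-up for concave elliptic equations on cones, by means of a stability theorem.

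Our proof of Theorem \ref{flow} uses none of these steps. It rests on one observation: for a suitable constant $c$, the form $\omega:=\chi_\phi+c\alpha$ is K\"ahler, and \emph{$F$ is a concave function of $\omega^{-1}$}. This is again a consequence of \eqref{add}. The Aubin-Yau computation \cite{Aub78,Yau78} then gives $(\partial_t-dF)\log\tr_\alpha\omega\leq C$, and all the second and zeroth order estimates follow from this inequality.

Several ideas are borrowed.
\begin{itemize}
\item The change of variables in Proposition \ref{inv} is the Lewy-Yuan rotation, which Yuan \cite{Yua06} applied in the same way to entire special Lagrangian graphs. Ogden-Yuan \cite{OY24} relate it to inverse convexity in the real setting. We use it only pointwise, on matrices.
\item Bounding the Laplacian by an exponential of the potential, and deducing the $C^0$ estimate afterwards, is the method of Weinkove \cite{Wei04} and Song-Weinkove \cite{SW08} for the $J$-flow. Collins-Sz\'ekelyhidi \cite[Section 3]{CS17} identified an inequality like \eqref{strong} as a structural condition for this method. We replace Weinkove's iteration argument by a mean value inequality.
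\item The functional in Section \ref{sec:mono} is due to Collins-Yau \cite{CY18}, and its behavior along the TLPF was computed in \cite{Tak20}. Lemma \ref{barrier} is a simple case of the subsolution lemmas in \cite{Gua14,Sze18,PT17}. The induction in Lemma \ref{cot} is similar in spirit to the one of Marcus-Lopes \cite{ML57} for quotients of symmetric polynomials.
\end{itemize}
To our knowledge, the proof of Lemma \ref{cot} and the use of the rotation to put the dHYM operator into the framework of the $J$-flow are new. Apart from textbook facts, the only result we quote without proof is the Evans-Krylov and Schauder regularity theory (Theorem \ref{EK}).

Section \ref{sec:found} contains the preliminaries. Theorem \ref{tanconc} is proved in Section \ref{sec:conc}, whose first subsection can be read on its own. The two parts of Theorem \ref{flow} are proved in Sections \ref{sec:flow} and \ref{sec:conv}.

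\section{Foundations}\label{sec:found}

\subsection{Notation and formulas}
From now on $\hT=(n-1)\hpi+\beta$ with $0<\beta<\hpi$. Let $\arccot:=\hpi-\arctan$, with values in $(0,\pi)$, and put $q(x):=\sum_j\arccot x_j$ for a vector $x$ of any length. Then $\theta-\hT=\hpi-(\beta+q)$, so
\begin{equation}\label{fcot}
\cS=\{\lambda\mid\beta+q(\lambda)<\pi\},\qquad f=\cot(\beta+q)<\cot\beta .
\end{equation}
The function $\Theta(A)=\tr\arctan A$ is smooth. At $A=\diag(\lambda_j)\in\cU$ we have
\begin{equation}\label{dF}
dF_A(B)=\sum_jf_jB_{jj},\qquad f_j=\frac{1+F^2}{1+\lambda_j^2}>0 .
\end{equation}
In particular \eqref{TLPF} is parabolic, and has a unique smooth solution for a short time.

For $\phi\in\cH$, the identity $(\alpha+\ii\chi_\phi)^n=\prod_j(1+\ii\lambda_j)\,\alpha^n$ gives
\begin{equation}\label{Omega}
\sigma_\phi:=e^{-\ii\hT}(\alpha+\ii\chi_\phi)^n=(1+\ii F)\,\Omega_\phi,
\qquad \Omega_\phi\geq\frac{\alpha^n}{\sqrt{1+F^2}},
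\end{equation}
where $F=F(A[\phi])$ and $\Omega_\phi$ is the real part of $\sigma_\phi$. Since $\int_X\sigma_\phi=|Z|$,
\begin{equation}\label{mass}
\int_X\Omega_\phi=|Z|,\qquad\int_XF\,\Omega_\phi=0 .
\end{equation}

We pass from eigenvalues to matrices by a classical lemma of Davis.

\begin{lem}[\cite{Dav57}]\label{davis}
Let $g$ be a symmetric concave function on a symmetric convex set $D\subset\R^n$. Then the Hermitian matrices $A$ with $\lambda[A]\in D$ form a convex set, on which $g(\lambda[A])$ is concave.
\end{lem}

\begin{proof}
In any unitary basis, the diagonal $d(A)$ of $A$ is the image of $\lambda[A]$ under a doubly stochastic matrix, hence a convex combination of permutations of $\lambda[A]$. So $d(A)\in D$ and $g(d(A))\geq g(\lambda[A])$. In a basis diagonalizing $sA+(1-s)B$, the eigenvalues of this matrix are $s\,d(A)+(1-s)\,d(B)$. The claim follows.
\end{proof}

\subsection{Standard estimates}
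We write $\Delta w:=\tr_\alpha\dd w$.

\begin{lem}\label{mean}
Let $w\in C^\infty(X;\R)$ satisfy $\Delta w\geq-b$, where $b>0$ is a constant.
\begin{enumerate}
\item We have $\int_X(\max_Xw-w)\,\alpha^n\leq Cb$, where $C$ depends only on $\alpha$.
\item If $w\geq0$ and $\max_Xw=1$, then $\int_Xw\,\alpha^n\geq\delta$, where $\delta>0$ depends only on $\alpha$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Green's formula at a maximum point of $w$, with the Green function normalized to be non-negative. For (2), the heat semigroup satisfies $\partial_se^{s\Delta}w=e^{s\Delta}\Delta w\geq-b$. Hence $w\leq e^{s\Delta}w+bs\leq C_s\int_Xw\,\alpha^n+bs$, where $C_s$ is the maximum of the heat kernel at time $s$. Take $s=1/(2b)$.
\end{proof}

The next statement is the parabolic Evans-Krylov theorem \cite{Kry82}, in the version for complex Hessians \cite[Section 5]{Chu16}, followed by Schauder estimates.

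\begin{thm}\label{EK}
Let $\cE$ be a compact, convex, unitarily invariant set of Hermitian matrices. Let $G$ be a smooth, concave, unitarily invariant function near $\cE$ with positive definite derivative. Let $\phi$ be a bounded smooth solution of $\dot\phi=G(A[\phi])$ on $X\times[0,T)$, $T\leq\infty$, with $A[\phi]\in\cE$ everywhere. Then every derivative of $\phi$ is bounded on $X\times[0,T)$.
\end{thm}

\section{Tan-concavity}\label{sec:conc}

\subsection{The addition formula}

\begin{lem}\label{cot}
For every $m\geq1$, the set $D_m:=\{x\in\R^m\mid q(x)<\pi\}$ is convex and the function $k_m:=\cot q$ is concave on it.
\end{lem}

\begin{proof}
We have $D_1=\R$ and $k_1(x)=x$. Assume the lemma for $m$. For $s,t\in(0,\pi)$, the inequality $s+t<\pi$ is equivalent to $\cot s+\cot t>0$. Thus
\[
D_{m+1}=\{(x,y)\in D_m\times\R\mid k_m(x)+y>0\},
\]
which is convex. On this set, \eqref{add} and completing the square give
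\[
k_{m+1}(x,y)=y-\frac{1+y^2}{k_m(x)+y}
=\min_{\xi,\eta\in\R}\Big[y-2\xi-2\eta y+(\xi^2+\eta^2)\big(k_m(x)+y\big)\Big].
\]
This is a minimum of concave functions of $(x,y)$, so it is concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tanconc}]
By \eqref{fcot}, $\cS=\{\lambda\mid(\lambda,\cot\beta)\in D_{n+1}\}$ and $f(\lambda)=k_{n+1}(\lambda,\cot\beta)$.
\end{proof}

\subsection{Concavity in the inverse matrix}
By Lemma \ref{davis}, $\cU$ is convex and $F$ is concave. Likewise $K(A):=k_n(\lambda[A])$ is smooth and concave on $\{\lambda[A]\in D_n\}$.

Above we treated $\beta$ as one extra angle. Sharing it equally among the $n$ angles $\arccot\lambda_j$ gives a stronger conclusion. Set $c:=\cot(\beta/n)$.

\begin{prop}\label{inv}
For $A\in\cU$, the matrix $M:=A+cI$ is positive definite, and for every Hermitian matrix $B$,
\begin{equation}\label{strong}
d^2F_A(B,B)\leq-2\,dF_A(BM^{-1}B).
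\end{equation}
\end{prop}

\begin{proof}
Since $\arccot\lambda_j+\beta/n<\pi$, we have $\lambda_j+c>0$, and \eqref{add} gives
\[
\cot\Big(\arccot\lambda_j+\frac\beta n\Big)=c-\frac{1+c^2}{\lambda_j+c}.
\]
So the matrix $R(A):=cI-(1+c^2)M^{-1}$ satisfies $q(\lambda[R(A)])=\beta+q(\lambda[A])$. In other words, $F=K\circ R$. Now
\[
dR(B)=(1+c^2)M^{-1}BM^{-1},\qquad d^2R(B,B)=-2\,dR(BM^{-1}B).
\]
As $d^2K\leq0$, the chain rule gives $d^2F(B,B)\leq dK(d^2R(B,B))=-2\,dF(BM^{-1}B)$.
\end{proof}

\section{The tangent Lagrangian phase flow}\label{sec:flow}

Let $\phi_t\in\cH$ be the TLPF starting at $\phi_0$, on its maximal interval $[0,T_{\max})$. Constants never depend on time. They may depend on $\alpha,\widehat\chi,\hT,\phi_0$ and, in Section \ref{sec:conv}, on the subsolution. The linearization of \eqref{TLPF} is
\[
\cL:=\partial_t-dF_{A[\phi_t]}(\alpha^{-1}\dd\,\cdot\,),
\]
which equals $\partial_t-\sum_jf_j\nabla_j\nabla_{\bar j}$ in a unitary frame diagonalizing $A[\phi_t]$.

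\subsection{Monotonicity formulas}\label{sec:mono}
Put $a:=\max\{\cot\beta,-\min_XF(A[\phi_0])\}$. Differentiating \eqref{TLPF} gives $\cL\dot\phi=0$. By the maximum principle, \eqref{fcot} and \eqref{dF},
\begin{equation}\label{speed}
|\dot\phi_t|=|F(A[\phi_t])|\leq a,\qquad 0<f_j\leq\frac{1+a^2}{1+\lambda_j^2}.
\end{equation}
Let $\phi_{s,t}:=\phi_0+s(\phi_t-\phi_0)$ for $s\in[0,1]$. By concavity, $\phi_{s,t}\in\cH$ and $|F(A[\phi_{s,t}])|\leq a$. Hence, by \eqref{Omega} and \eqref{mass}, the measure $\nu_t:=\int_0^1\Omega_{\phi_{s,t}}\,ds$ satisfies
\begin{equation}\label{nu}
\nu_t\geq(1+a^2)^{-1/2}\alpha^n,\qquad\int_X\nu_t=|Z|.
\end{equation}
Define
\[
\cI(t):=\int_0^1\!\!\int_X(\phi_t-\phi_0)\,\sigma_{\phi_{s,t}}\,ds .
\]

\begin{lem}\label{mono}
We have $\int_X(\phi_t-\phi_0)\,\nu_t=0$ and $\frac{d}{dt}\Im\cI=\int_XF(A[\phi_t])^2\,\Omega_{\phi_t}$.
\end{lem}

\begin{proof}
The forms $\alpha+\ii\chi_{\phi_{s,t}}$ are closed, so integration by parts gives
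\[
\partial_t\int_X(\partial_s\phi_{s,t})\,\sigma_{\phi_{s,t}}=\partial_s\int_X(\partial_t\phi_{s,t})\,\sigma_{\phi_{s,t}}.
\]
Integrating in $s$ and using \eqref{Omega} and \eqref{mass}, we get
\[
\cI'(t)=\int_X\dot\phi_t\,\sigma_{\phi_t}=\int_XF(1+\ii F)\,\Omega_{\phi_t}=\ii\int_XF^2\,\Omega_{\phi_t}.
\]
Since $\cI(0)=0$, the real part of $\cI$, which is $\int_X(\phi_t-\phi_0)\,\nu_t$, vanishes.
\end{proof}

\subsection{Long time existence}
By Proposition \ref{inv}, $\omega:=\chi_{\phi_t}+c\alpha$ is a K\"ahler form. Its eigenvalues are $\mu_j:=\lambda_j+c>0$. Let $u:=\tr_\alpha\omega=\sum_j\mu_j$.

\begin{prop}\label{AY}
There is a constant $C_1>0$ such that $\cL\log u\leq C_1$.
\end{prop}

\begin{proof}
We compute at a point, in normal coordinates for $\alpha$ which diagonalize $\omega$ there. Let $\nabla$ be the Levi-Civita connection of $\alpha$. We have $\dot u=\Delta F(A[\phi_t])$. Expand this by the chain rule, and apply \eqref{strong} with $B$ the derivative of $M=\alpha^{-1}\omega$ in each of the $2n$ real coordinate directions. The result is
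\[
\dot u\leq\sum_jf_j\,\Delta\omega_{j\bar j}-\sum_{j,k,p}\frac{f_j}{\mu_k}\Big(|\nabla_p\omega_{j\bar k}|^2+|\nabla_p\omega_{k\bar j}|^2\Big),
\]
where $\Delta=\frac12\sum_p(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$ on tensors.

Since $d\omega=0$, the Ricci identity gives $\Delta\omega_{j\bar j}=\nabla_j\nabla_{\bar j}u+\mathrm{Rm}*\omega$, where $\mathrm{Rm}$ is the curvature of $\alpha$. The last term is at most $Cu$, because $0<\omega\leq u\alpha$. In the triple sum we keep only the terms $|\nabla_p\omega_{j\bar p}|^2=|\nabla_j\omega_{p\bar p}|^2$. By the Cauchy-Schwarz inequality,
\[
|\nabla_ju|^2=\Big|\sum_p\nabla_j\omega_{p\bar p}\Big|^2\leq u\sum_p\frac{|\nabla_j\omega_{p\bar p}|^2}{\mu_p}.
\]
Therefore $\cL u\leq Cu\sum_jf_j-u^{-1}\sum_jf_j|\nabla_ju|^2$, that is, $\cL\log u\leq C\sum_jf_j$. The right hand side is bounded by \eqref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow} (1)]
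For each $\Lambda$, the set
\[
\cE_\Lambda:=\{A\mid\Theta(A)\geq\hT-\arctan a,\ \tr(A+cI)\leq\Lambda\}
\]
is closed and lies in $\cU$. It is bounded because $A+cI>0$ on $\cU$, and convex because $F$ is concave. Suppose that $T_{\max}<\infty$. By \eqref{speed}, $\phi_t$ is bounded. By Proposition \ref{AY} and the maximum principle, $u\leq e^{C_1t}\max_Xu(\cdot,0)$. So $A[\phi_t]$ stays in some $\cE_\Lambda$. By Theorem \ref{EK}, $\phi_t$ converges smoothly to an element of $\cH$ as $t\to T_{\max}$. The flow can then be continued, a contradiction.
\end{proof}

\section{Convergence in the presence of a $C$-subsolution}\label{sec:conv}

\subsection{$C$-subsolutions}
Let $\Gamma_n\subset\R^n$ denote the positive orthant.

\begin{dfn}[\cite{CJY20,Sze18}]\label{dfsub}
A $C$-subsolution is a function $\sphi\in C^\infty(X;\R)$ such that, at every point of $X$, the eigenvalues $\slam$ of $\sA:=A[\sphi]$ have the property that $\{x\in\Gamma_n\mid\theta(\slam+x)=\hT\}$ is bounded.
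\end{dfn}

Fix such a function, and set $\psi_t:=\phi_t-\sphi$.

\begin{lem}\label{barrier}
There are constants $\e,\Lambda>0$ such that $\cL\psi\geq\e$ wherever $u\geq\Lambda$.
\end{lem}

\begin{proof}
Order the eigenvalues as $\slam_1\geq\dots\geq\slam_n$. At every point,
\begin{equation}\label{cone}
\hpi+\sum_{j\geq2}\arctan\slam_j>\hT .
\end{equation}
Otherwise $\theta(\slam+(r,0,\dots,0))<\hT$ for all $r>0$. Since $\hT<n\hpi$, for each $r$ there would be an $s>0$ with $\theta(\slam+(r+s,s,\dots,s))=\hT$, contrary to Definition \ref{dfsub}.

Let $\Pi$ be an orthogonal projection of rank one, and let $r>0$. The ordered eigenvalues of $\sA+r\Pi$ are at least those of $\sA$, and the largest is at least $r+\slam_n$. By \eqref{cone} and the compactness of $X$, we can therefore fix $r$ and $\e>0$ such that
\[
\sA+r\Pi\in\cU,\qquad F(\sA+r\Pi)\geq2\e
\]
at all points and for all $\Pi$. Now let $A=A[\phi_t]$, and let $\Pi$ project onto an eigenvector for the largest eigenvalue $\lambda_1$ of $A$. By concavity and \eqref{speed},
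\[
2\e\leq F(A)+dF_A(\sA+r\Pi-A)=\cL\psi+rf_1\leq\cL\psi+\frac{r(1+a^2)}{1+\lambda_1^2}.
\]
Since $\lambda_1\geq u/n-c$, the last term is at most $\e$ when $u$ is large.
\end{proof}

\subsection{Uniform estimates}

\begin{prop}\label{unif}
The functions $\phi_t$ and $u$ are bounded on $X\times[0,\infty)$.
\end{prop}

\begin{proof}
Fix $T>0$, and put $m:=\min_{X\times[0,T]}\psi$ and $N:=(C_1+1)/\e$. Enlarge $\Lambda$ so that $u\leq\Lambda$ at $t=0$. By Proposition \ref{AY} and Lemma \ref{barrier}, $\cL(\log u-N\psi)<0$ wherever $u\geq\Lambda$. Hence $u\leq\Lambda$ at a maximum point of $\log u-N\psi$ on $X\times[0,T]$, which shows that
\begin{equation}\label{exp}
u\leq\Lambda e^{N(\psi-m)}\quad\text{on }X\times[0,T].
\end{equation}
It remains to bound $\psi$ independently of $T$. We use that $\Delta\psi-u$ is a fixed smooth function on $X$, so $-C\leq\Delta\psi\leq u+C$.

\emph{Lower bound.} Choose a time $t_0$ at which the value $m$ is attained. Set $v:=\psi_{t_0}-m\geq0$, $V:=\max_Xv$ and $w:=e^{-Nv}$. Then $\max_Xw=1$, and $\Delta w\geq-Nw\Delta v\geq-C$ by \eqref{exp}. Apply Lemma \ref{mean} (2) to $w$ and Lemma \ref{mean} (1) to $v$. Since $w\leq1$ and $vw\leq1/N$, we obtain
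\[
\delta V\leq\int_XVw\,\alpha^n\leq\int_X(V-v)\,\alpha^n+\int_Xvw\,\alpha^n\leq C .
\]
So the oscillation $V$ of $\psi_{t_0}$ is bounded. By Lemma \ref{mono}, $\psi_{t_0}-\psi_0=\phi_{t_0}-\phi_0$ vanishes at some point. Thus $m\geq\min_X\psi_0-V\geq-C$.

\emph{Upper bound.} We now know that $h:=\phi_t-\phi_0+C_2\geq0$ for some constant $C_2$ and all $t$. By \eqref{nu} and Lemma \ref{mono},
\[
(1+a^2)^{-1/2}\int_Xh\,\alpha^n\leq\int_Xh\,\nu_t=C_2|Z|.
\]
Since $\Delta h\geq-C$, Lemma \ref{mean} (1) gives $\max_Xh\leq C$.
\end{proof}

\subsection{Convergence of the flow}

\begin{proof}[Proof of Theorem \ref{flow} (2)]
By Proposition \ref{unif}, $\phi_t$ is bounded and $A[\phi_t]$ stays in a fixed set $\cE_\Lambda$. By Theorem \ref{EK}, $\phi_t$ is bounded in every $C^k$. In particular $\cI$ is bounded. Lemma \ref{mono} then provides times $t_i\to\infty$ at which $\int_XF^2\,\Omega_{\phi_{t_i}}\to0$. Along a subsequence, $\phi_{t_i}$ converges in $C^\infty$ to a function $\phi_\infty$ with $A[\phi_\infty]\in\cE_\Lambda$. Thus $\phi_\infty\in\cH$ and $F(A[\phi_\infty])=0$, so $\phi_\infty$ is a dHYM metric.

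Both $\phi_t$ and $\phi_\infty$ solve \eqref{TLPF}, and $\cU$ is convex. Their difference therefore solves a linear parabolic equation with no zeroth order term, and $\|\phi_t-\phi_\infty\|_{C^0}$ is non-increasing. It tends to zero along the subsequence, hence as $t\to\infty$. The uniform $C^k$ bounds improve this to convergence in $C^\infty$.
\end{proof}

\begin{rk}
The argument also proves the existence theorem of \cite{CJY20} for all $\hT\in((n-2)\hpi,n\hpi)$. Suppose that there is a $C$-subsolution and that $\Theta(A[\phi_0])>(n-2)\hpi$. Choose $\beta\in(0,\hpi)$ so small that $\hT$ and $\Theta(A[\phi_0])$ both exceed $(n-2)\hpi+\beta$. Define $F$, $\sigma_\phi$ and $\cE_\Lambda$ with $\Theta':=(n-1)\hpi+\beta$ in place of $\hT$, and run the flow $\dot\phi=F-\tau$ with $\tau:=\tan(\hT-\Theta')$. Then $|\dot\phi|\leq a+|\tau|$, the measures $\Omega_\phi$ have mass $|Z|\cos(\hT-\Theta')$, and $\int_X(F-\tau)\,\Omega_\phi=0$. In Lemmas \ref{mono} and \ref{barrier} and in the last proof, $F$ is replaced by $F-\tau$. Nothing else changes, and the limit solves $\Theta(A[\phi_\infty])=\hT$.
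\end{rk}

\end{document}
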